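\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{Tot.Var.}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\title{On the optimal decay in time of compactness estimates\\ for hyperbolic systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how the Kolmogorov $\varepsilon$-entropy in $L^1$ of the set of states reached at time $T$ by a strictly hyperbolic system of conservation laws depends on $T$. The initial data have small total variation, at most $\delta$, and are supported in a given interval of length $2L$. If some characteristic field fails to be genuinely nonlinear at the origin, the entropy has order $\delta L/\varepsilon$, uniformly for $0<T<\infty$. If all fields are genuinely nonlinear, the coefficient of $1/\varepsilon$ decays at least as fast as $T^{-(\sqrt2-1)/2}$ and at most as fast as $T^{-1/2}$. Neither exponent can be improved: the first is attained by an explicit $3\times3$ system, the second by convex scalar equations.
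\end{abstract}

\section{Introduction}

Let $f$ be a smooth map from a neighbourhood of the origin of $\R^N$ into $\R^N$, and consider the system
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad t\ge0,\ x\in\R .
\end{equation}
We assume strict hyperbolicity: $Df(u)$ has real eigenvalues $\lambda_1(u)<\dots<\lambda_N(u)$, with dual bases of right and left eigenvectors $r_k(u)$, $l_k(u)$. Unless otherwise stated, $C$, $c$ and the constants in $O(\cdot)$ are positive and depend only on $f$. We rely on two facts about the Cauchy problem.
\begin{itemize}
\item[(S1)] (Bianchini and Bressan \cite{BB}.) The system generates a semigroup $(S_t)_{t\ge0}$ of entropy weak solutions, on a domain $\mathcal D_0\subset L^1(\R,\R^N)$ which contains all integrable functions with total variation at most some $\delta_0>0$. Moreover
\begin{equation}\label{lip}
\|S_t\bar u-S_t\bar v\|_{L^1}\le C\|\bar u-\bar v\|_{L^1}\qquad\forall\, t\ge0,\quad \bar u,\bar v\in\mathcal D_0 .
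\end{equation}
\item[(S2)] (Bressan and De Lellis \cite{BDL}.) Every $L^1$-continuous weak solution with values in $\mathcal D_0$, whose shocks are Liu admissible, is a trajectory of the semigroup.
\end{itemize}

Lax \cite{Lax} proposed to measure the compactness of $S_t$, and thereby the resolution required of a numerical scheme, through the Kolmogorov $\varepsilon$-entropy. For a subset $K$ of a metric space, $H_\varepsilon(K)$ is the logarithm in base $2$ of the least number of sets of diameter at most $2\varepsilon$ that cover $K$. We write
\[
\E^-(K)\doteq\liminf_{\varepsilon\to0}\varepsilon H_\varepsilon(K),\qquad
\E^+(K)\doteq\limsup_{\varepsilon\to0}\varepsilon H_\varepsilon(K).
\]
Sets of functions carry the $L^1$ distance unless another one is named. Given an interval $I$ of length $2L$ and $m,M,\delta>0$, set
\begin{equation}\label{class}
\begin{gathered}
\LL\doteq\big\{\bar u\ \big|\ \mathrm{Supp}(\bar u)\subset I,\ \|\bar u\|_{L^1}\le m,\ \|\bar u\|_{L^\infty}\le M,\ \TV(\bar u)\le\delta\big\},\\
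E^\pm(T)\doteq\E^\pm\big(S_T(\LL)\big).
\end{gathered}
\end{equation}

For scalar equations with uniformly convex flux, the order $1/\varepsilon$ of the entropy was established by De Lellis and Golse \cite{DLG} from above and by Ancona, Glass and Nguyen \cite{AGN1} from below. Later work treats degenerate scalar fluxes \cite{AGN3,CDN} and scalar numerical schemes \cite{ABC}. For general systems, the best estimates we know of are those of Ancona, Glass and Nguyen \cite[Theorem 1]{AGN2}. They concern a class of data lying between the classes \eqref{class} with $\delta=\delta_0$ and $\delta=2\delta_0$, and in our notation they read
\begin{equation}\label{old}
c\,\frac{L^2}{T}\cdot\frac{\min\{1,T/L\}^2}{\max\{c_3,\,L/(\delta T)\}}\le E^-(T)\le E^+(T)\le C\delta(L+T),
\end{equation}
where $c_3$ is a multiple of $\sup_k|\nabla\lambda_k|$ near the origin. The two sides are far apart both for small and for large times. The left-hand side vanishes like $T^2$ as $T\to0$. As $T\to\infty$ it decays like $1/T$ (if $c_3>0$), whereas the right-hand side grows like $T$. In particular, \eqref{old} does not decide whether the entropy of a nonlinear system decays.

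Our purpose is to find the optimal dependence on $T$. Taking $|r_k(0)|=1$, define
\[
\kappa\doteq\min_k|\nabla\lambda_k(0)\cdot r_k(0)|,\qquad
\mu\doteq\min\{m,\,ML,\,\delta L\},\qquad
\alpha\doteq\frac{\sqrt2-1}{2}=0.207\ldots
\]

\begin{theorem}\label{thm1}
There is $\delta_*>0$, depending only on $f$, such that the following holds for all $L,m,M,T>0$ and $0<\delta\le\delta_*$.
\begin{enumerate}
\item[(i)] With the convention $1/0=\infty$,
\begin{equation}\label{gen}
c\min\Big\{\delta L,\ \frac{L^2}{\kappa T}\Big\}\le E^-(T)\le E^+(T)\le C\delta L .
\end{equation}
\item[(ii)] If $\kappa>0$, then
\begin{equation}\label{gnl}
c\,\mu\Big(1+\frac{\mu T}{L^2}\Big)^{-1/2}\le E^-(T)\le E^+(T)\le C\delta L\Big(1+\frac{\delta T}{L}\Big)^{-\alpha}.
\end{equation}
If in addition $T\le L/\delta^3$, the upper bound holds with $1/2$ in place of $\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
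When $\kappa=0$, the bounds \eqref{gen} match for all values of the parameters. Hence $E^\pm(T)\to0$ as $T\to\infty$ if and only if all fields are genuinely nonlinear at the origin. When $\kappa>0$, the bounds \eqref{gen} match for $T\le L/\delta$. If moreover $\mu=\delta L$, part (ii) shows that $E^\pm(T)$ has the exact order $\delta L(1+\delta T/L)^{-1/2}$ up to the much longer time $L/\delta^3$.
\end{remark}

\begin{remark}\label{rem-scalar}
For $N=1$ and $\kappa>0$ this order is exact for all times, so the exponent $1/2$ in \eqref{gnl} is optimal. Indeed, the Lax--Ole\u{\i}nik formula gives $f'(u(T,x))=(x-y(x))/T$, where $y$ is nondecreasing and takes values in $I$ on the convex hull of $\mathrm{Supp}\,u(T)$. Since $|u(T)|\le C\sqrt{\delta L/T}$, this hull lies in a fixed interval of length $2L+C\sqrt{\delta LT}$. Lemma~\ref{lem-cover} below then yields $E^+(T)\le CL(L+\sqrt{\delta LT})/T$.
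\end{remark}

One may expect the scalar rate to persist for all times for every genuinely nonlinear system. This is false, and the upper bound in \eqref{gnl} has the best possible exponent.

\begin{theorem}\label{thm2}
For every $N\ge3$ there is a strictly hyperbolic system with real analytic flux and $\kappa>0$ such that, for all $L,m,M>0$ and $0<\delta\le\delta_*$,
\[
\lim_{T\to\infty}\frac{\log E^\pm(T)}{\log T}=-\frac{\sqrt2-1}{2}.
\]
\end{theorem}

\begin{remark}
We do not determine the rate of an arbitrary given system between the two extremes, nor the slowest rate when $N=2$. Theorem~\ref{thm2} leaves open a factor $T^{o(1)}$. Unlike \cite{AGN2}, which states its results for $C^2$ fluxes with explicit constants, we assume $f$ smooth and do not track the dependence of the constants on $N$.
\end{remark}

The upper bound in \eqref{gen} is immediate: by \eqref{lip} one has $E^+(T)\le C\E^+(\LL)$, and $\E^+(\LL)\le C\delta L$ by the known estimate for BV functions recalled in Lemma~\ref{lem-cover}. The main work lies in the upper bound in \eqref{gnl} and in Theorem~\ref{thm2}. For fixed $L,\delta$ and large $T$, the argument has two parts.
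\begin{itemize}
\item[1.] We choose an intermediate time $s$ and split the information present at time $T$. One portion is carried by waves that already exist at time $s$. These occupy a width of order $s$, and their surviving amplitude has order $T^{-1/2}$. The other portion has changed family after time $s$, which costs a factor of the order of the total variation, $s^{-1/2}$. This leads to
\[
E^+(T)\lesssim s\,T^{-1/2}+s^{-1/2}E^+(s).
\]
After optimization in $s$, the power $T^{-\alpha}$ reproduces itself because $4\alpha^2+4\alpha=1$.
\item[2.] We construct a system in which two shocks reflect information to each other indefinitely. A third shock cancels the leading part of the reflected waves and thus delays their absorption. The inequality above is then saturated at every reflection.
\end{itemize}

Section~\ref{sec-tools} collects the tools, the main one being a localized $L^1$ stability estimate. The lower bounds of Theorem~\ref{thm1} are proved in Section~\ref{sec-lower}, and the upper bounds of part (ii) in Section~\ref{sec-upper}. Section~\ref{sec-example} is devoted to Theorem~\ref{thm2}.

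\section{Covering numbers and approximate solutions}\label{sec-tools}

\subsection{Covering numbers}

\begin{lemma}\label{lem-cover}
Let $J$ be a bounded interval.
\begin{enumerate}
\item[(a)] Let $F,G_1,\dots,G_n$ map a set $X$ into metric spaces, and assume that $d(F(x),F(x'))\le\sum_j\Lambda_j\,d(G_j(x),G_j(x'))$ for all $x,x'$. Then
\[
\E^\pm(F(X))\le n\Lambda_1\E^\pm(G_1(X))+n\sum_{j\ge2}\Lambda_j\E^+(G_j(X)).
\]
\item[(b)] The set of functions $\R\to\R^N$ that vanish outside $J$ and have total variation at most $B$ satisfies $\E^+\le CB|J|$.
\item[(c)] For all $b,h>0$, the set of Lipschitz functions $\phi:\R\to[-h,h]$ that vanish outside $J$ and have $|\phi'|\le b$ satisfies $\E^-\ge cb|J|^2$.
\item[(d)] Bounded subsets of $\R^n$, and bounded subsets of $W^{2,\infty}(J)$ with the uniform distance, satisfy $\E^+=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Intersecting preimages of covers gives $H_{n\varepsilon}(F(X))\le\sum_jH_{\varepsilon/\Lambda_j}(G_j(X))$, hence (a). Part (b) is due to \cite{BKP}; see also \cite[Lemma 3.1]{DLG}. In (d) the entropies are $O(\log(1/\varepsilon))$ and $O(\varepsilon^{-1/2})$ respectively \cite{KT}.

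Part (c) is the counting argument of \cite{AGN1,AGN2}. Split $J$ into $n=\lfloor b|J|^2/(16\varepsilon)\rfloor$ equal intervals, and place on each of them a tent of slope $b$ with arbitrary sign. For small $\varepsilon$ these $2^n$ functions are bounded by $h$. Two of them at distance at most $2\varepsilon$ differ in at most $n/4$ signs. By Hoeffding's inequality, a set of diameter $2\varepsilon$ contains at most $2^ne^{-n/8}$ of them.
\end{proof}

We shall also compute the area between two graphs in either variable. If $g,\tilde g$ are continuous and strictly monotone in the same sense, and their inverses are defined on an interval $J'\supset g(J)\cup\tilde g(J)$, then
\begin{equation}\label{area}
\int_J|g-\tilde g|\le\int_{J'}|g^{-1}-\tilde g^{-1}| .
\end{equation}

\subsection{Fronts, waves and characteristics}

In the rest of this section $\kappa>0$, and we normalize the eigenvectors by $\nabla\lambda_k\cdot r_k\equiv1$. For a vector $z$ we write $z_k\doteq l_k(0)\cdot z$, and we set
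\[
\Omega_k(t,R)\doteq\{x\ |\ |x-\lambda_k(0)t|>R\}.
\]

Let $u_0$ be a compactly supported datum, assigned at some initial time, with $\TV(u_0)\le V$ and $V$ small. For $0<\nu\le V$, the front tracking algorithm \cite[Chapters 7 and 8]{B} provides a piecewise constant \emph{$\nu$-approximation} $u^\nu$ issued from $u_0$. It has finitely many fronts, which meet only in pairs. Its initial value is a step function that approximates $u_0$ without increasing the total variation, the sup norm or the convex hull of the support. We use the following properties, where superscripts $l,r$ denote left and right states.
\begin{itemize}
\item[(F1)] A physical front of family $k$ has strength $\sigma=\lambda_k(u^r)-\lambda_k(u^l)$. If $\sigma<0$ it is a shock, whose speed is within $\nu$ of the Rankine--Hugoniot speed. Otherwise $0<\sigma\le\nu$, the two states lie on a $k$-rarefaction curve, and the speed is within $\nu$ of $\lambda_k(u^r)$. Non-physical fronts travel with a fixed speed $\hat\lambda>\sup_k|\lambda_k|$, and at each time their jumps add up to at most $\nu$.
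\item[(F2)] When physical fronts of strengths $\sigma',\sigma''$ meet, put $\mathcal I=|\sigma'\sigma''|$ if their families differ, and $\mathcal I=|\sigma'\sigma''|(|\sigma'|+|\sigma''|)$ if they agree. The sum of the signed strengths of each family changes by $O(\mathcal I)$. Several $k$-fronts leave the point only if none enters it, and they then form a rarefaction fan. A physical front keeps its strength when it meets a non-physical one.
\item[(F3)] At all times $\TV(u^\nu(t))\le CV$, and $\sum|\sigma'\sigma''|\le CV^2$, the sum being over all interactions. As $\nu\to0$, $u^\nu(t)$ converges in $L^1$ to the semigroup solution, for every $t$.
\end{itemize}

Let $W_k(t,x)$ be the sum of the signed strengths of the $k$-fronts to the left of $x$. By (F2), an interaction leaves $W_k$ unchanged on its left and changes it by $O(\mathcal I)$ on its right. The values of $W_k$ inside a new fan are within $O(\mathcal I)$ of the old values on both sides. Hence $\sup_x|W_k|$ increases by $O(V^2)$ in all. Since $u^\nu=\sum_kW_kr_k(0)+O(V^2+\nu)$, we get
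\begin{equation}\label{sup}
\|u^\nu(t)\|_{L^\infty}\le C\big(\|u_0\|_{L^\infty}+V^2+\nu\big).
\end{equation}

We next use a simple form of Liu's wave tracing \cite{Liu2}. There is a finite collection of polygonal curves with positive weights, called \emph{waves}, with three properties:
\begin{itemize}
\item[-] each wave runs along consecutive fronts of one family;
\item[-] for every physical front, $|\sigma|$ is the sum of the weights of the waves running along it;
\item[-] the waves born at an interaction have total weight $O(\mathcal I)$.
\end{itemize}
To construct them, proceed by induction on the interactions. Continue the incoming waves along the outgoing fronts of their family, subdividing waves when necessary; terminate any surplus; and create new waves for any deficit, which is $O(\mathcal I)$ by (F2). By (F3), the total weight of all waves is $O(V)$, and that of the waves born after the initial time is $O(V^2)$.

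Finally, a \emph{$k$-line} is a polygonal curve $\gamma$ traced forward in time by the following rule. At each point it follows the leftmost $k$-front leaving that point, if there is one; otherwise it travels with speed $\lambda_k(u^\nu)$, crossing the fronts of the other families. Two $k$-lines coincide after they meet, and no $k$-front crosses a $k$-line. Both $k$-lines and $k$-fronts satisfy
\begin{equation}\label{line}
\lambda_k(u^\nu(t,\gamma+))-C\nu\le\dot\gamma\le\lambda_k(u^\nu(t,\gamma-))+C\nu .
\end{equation}
Given a sequence $u^\nu\to u$, a uniform limit of $k$-lines is called a \emph{$k$-characteristic} of $u$. After extraction of a subsequence, there is one through any given point.

\subsection{A localized stability estimate}

The next result says that the $k$-th component of the difference of two solutions travels with the $k$-th family, up to a relative error of the order of the total variation. It localizes the $L^1$ stability theorem of Bressan, Liu and Yang \cite{BLY}. The proof uses the averaged matrix of Hu and LeFloch \cite{HL} and, in part (b), Dafermos' device of integrating the equation up to a characteristic \cite{D}.

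\begin{proposition}\label{prop-stab}
Let $u,v$ be limits of approximations $u^\nu,v^\nu$ issued, no later than time $s$, from data with total variation at most $V$. Let $z=v-u$ and $T>s$.
\begin{enumerate}
\item[(a)] If $|u^\nu|,|v^\nu|\le h$ on $[s,T]\times\R$, then for every $R\ge0$
\[
\|z_k(T)\|_{L^1(\Omega_k(T,R+Ch(T-s)))}\le\|z_k(s)\|_{L^1(\Omega_k(s,R))}+CV\|z(s)\|_{L^1}.
\]
\item[(b)] If $\xi$ is a $k$-characteristic of $v$ associated with the sequence $v^\nu$, then
\begin{align*}
\int_{\xi(T)}^{\infty}(z_k(T))_+&\le\int_{\xi(s)}^{\infty}(z_k(s))_++CV\|z(s)\|_{L^1},\\
\int_{-\infty}^{\xi(T)}(z_k(T))_-&\le\int_{-\infty}^{\xi(s)}(z_k(s))_-+CV\|z(s)\|_{L^1}.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
We work with the approximations and omit the superscript $\nu$. After an arbitrarily small translation of $v$, no front of $u$ overlaps a front of $v$ on a time interval.

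\smallskip\noindent{\bf 1.}
Let $\lambda_j(a,b)$, $r_j(a,b)$, $l_j(a,b)$ be the eigenvalues and eigenvectors of $\int_0^1Df(a+\vartheta(b-a))\,d\vartheta$. We take them smooth, symmetric in $(a,b)$, and equal to those of $Df(a)$ when $b=a$. Put $q_j\doteq l_j(u,v)\cdot z$, so that
\[
z=\sum_jq_jr_j(u,v),\qquad f(v)-f(u)=\sum_j\lambda_j(u,v)q_jr_j(u,v),\qquad q_j=z_j+O(V|z|).
\]
By symmetry, the gradient of $\lambda_k(a,b)$ in $a$ equals $\frac12\nabla\lambda_k(0)$ at the origin. Hence, for states $a,b,b'$ of size $O(V)$,
\begin{equation}\label{expand}
\lambda_k(a,b')-\lambda_k(b,b')=-\vartheta\, l_k(a,b)\cdot(b-a)+O\Big(\sum_{j\ne k}|l_j(a,b)\cdot(b-a)|\Big)
\end{equation}
with some $\vartheta\in[\frac13,\frac23]$.

Let $\Phi$ be either of the functions $q\mapsto q_+$, $q\mapsto q_-$. At a front $x_e(t)$ of $u$ or of $v$, write $\lambda_j^{l},\lambda_j^r$ for the two values of $\lambda_j(u,v)$, and set
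\[
P_{e}^{j,\Phi}\doteq\Phi(q_j^r)(\lambda_j^r-\dot x_e)-\Phi(q_j^l)(\lambda_j^l-\dot x_e).
\]
For every polygonal curve $\gamma$ and a.e.\ $t$, summation by parts gives
\begin{equation}\label{balance}
\frac{d}{dt}\int_{\gamma}^\infty\Phi(q_j)\,dx=\Phi(q_j)\big(\lambda_j(u,v)-\dot\gamma\big)\Big|_{\gamma+}+\sum_{x_e>\gamma}P_e^{j,\Phi}.
\end{equation}
The same identity holds with the trace at $\gamma-$ and the sum over $x_e\ge\gamma$. There are analogous identities on $]-\infty,\gamma[$ and on the whole line.

\smallskip\noindent{\bf 2.}
Consider a physical front of $v$, of family $k$ and strength $\sigma_e$. Fronts of $u$ are treated by exchanging $u$ and $v$. Set
\[
\beta_j^{l,r}\doteq(\lambda_j^{l,r}-\dot x_e)\,q_j^{l,r},\qquad
b_e\doteq\sum_j(|\beta_j^l|+|\beta_j^r|),\qquad
\tau_e\doteq\sum_{j\ne k}(|q_j^l|+|q_j^r|)\le Cb_e .
\]
By (F1), the vector $\sum_j\beta_jr_j(u,v)=f(v)-f(u)-\dot x_e(v-u)$ jumps by $O(\nu|\sigma_e|)$. Since $r_j(u,v)$ jumps by $O(|\sigma_e|)$, we obtain
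\begin{equation}\label{beta1}
|\beta_j^r-\beta_j^l|\le C|\sigma_e|(b_e+\nu)\qquad\forall j.
\end{equation}
Moreover $\dot x_e=\lambda_k(v^l,v^r)+O(\nu)$. Applying \eqref{expand} to $(u,v^r,v^l)$ and to $(u,v^l,v^r)$, we find $\vartheta^{l},\vartheta^r\in[\frac13,\frac23]$ such that
\begin{equation}\label{beta2}
\beta_k^{l,r}=-\vartheta^{l,r}q_k^lq_k^r+O\big(|q_k^{l,r}|(\tau_e+\nu)\big).
\end{equation}
Note also that $q_k^r-q_k^l=\sigma_e(1+O(V))$. We claim that
\begin{equation}\label{Pbound}
P_e^{j,\Phi}\le C|\sigma_e|(b_e+\nu).
\end{equation}
If $\Phi(q_j^l)$ and $\Phi(q_j^r)$ both vanish, or are both positive, then $P_e^{j,\Phi}$ is $0$ or $\pm(\beta_j^r-\beta_j^l)$, and \eqref{beta1} applies. Otherwise $q_j^lq_j^r\le0$, and $|P_e^{j,\Phi}|$ is $|\beta_j^l|$ or $|\beta_j^r|$. There are then three cases.
\begin{itemize}
\item[-] If $j\ne k$, the numbers $\lambda_j^{l}-\dot x_e$ and $\lambda_j^{r}-\dot x_e$ have the same sign. Hence $\beta_j^l\beta_j^r\le0$, and \eqref{beta1} applies again.
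\item[-] If $j=k$ and the front is a rarefaction, then $|q_k^{l,r}|\le2\sigma_e\le2\nu$, and \eqref{beta2} gives the claim.
\item[-] If $j=k$ and the front is a shock, then $q_k^l\ge0\ge q_k^r$ and $|q_k^{l,r}|\le2|\sigma_e|$. Here $P_e^{k,\Phi}$ equals $-\beta_k^l$ or $-\beta_k^r$, and the leading term in \eqref{beta2} has the favourable sign.
\end{itemize}
The non-physical fronts contribute at most $C\nu$ to $\sum_e|P_e^{j,\Phi}|$.

\smallskip\noindent{\bf 3.}
Define the finite quantities
\[
\Sigma\doteq\int_s^T\Big(\nu+\sum_{e\ \mathrm{physical}}|\sigma_e|b_e\Big)dt,\qquad Z\doteq\|z(s)\|_{L^1}+\Sigma .
\]
By \eqref{Pbound}, $\int_s^T\sum_e(P_e^{j,\Phi})_+\,dt\le C\Sigma$. The balance on the whole line then gives $\|z(t)\|_{L^1}\le CZ$ and $\int_s^T\sum_e|P_e^{j,\Phi}|\,dt\le CZ$. Consequently, by \eqref{balance}, for every polygonal curve $\gamma$ defined on a subinterval of $[s,T]$ and for either trace,
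\begin{equation}\label{trace}
\Big|\int\Phi(q_j)\big(\lambda_j(u,v)-\dot\gamma\big)\Big|_{\gamma\pm}dt\Big|\le CZ .
\end{equation}
If $\dot\gamma=\lambda_k(0)+O(V)$, strict hyperbolicity and \eqref{trace} imply
\begin{equation}\label{trace2}
\int\sum_{j\ne k}|q_j(t,\gamma\pm)|\,dt\le CZ .
\end{equation}

Now let $\gamma$ be a $k$-wave, and let $e=e(t)$ be the front that carries it. By \eqref{trace2} we have $\int\tau_e\,dt\le CZ$, and by \eqref{trace} we have $|\int\beta_k^{l,r}dt|\le CZ$. When $q_k^lq_k^r<0$, each of $|\beta_k^l|$, $|\beta_k^r|$ equals $|P_e^{k,\Phi}|$ for one choice of $\Phi$. When $q_k^lq_k^r\ge0$, \eqref{beta2} gives $\beta_k^{l,r}\le C(\tau_e+\nu)$. Thus the positive parts of $\beta_k^{l,r}$ have integral $O(Z)$, and therefore so do their absolute values. This proves that $\int b_e\,dt\le CZ$ along every wave of $u$ or of $v$.

Multiplying by the weights and summing over all waves, we obtain $\Sigma\le\nu(T-s)+CVZ$. Since $V$ is small,
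\begin{equation}\label{Sigma}
\Sigma\le CV\|z(s)\|_{L^1}+C\nu(T-s).
\end{equation}

\smallskip\noindent{\bf 4.}
For (a), apply the balance identities on the two sides of the straight lines
\[
\gamma^\pm(t)=\lambda_k(0)t\pm\big(R+Ch(t-s)\big).
\]
Since $\lambda_k(u,v)=\lambda_k(0)+O(h)$, the boundary terms are nonpositive for $C$ large. The sources contribute at most $C\Sigma$.

For (b), let $\gamma$ be a $k$-line of $v$. By \eqref{line}, and by \eqref{expand} applied to $(u,v,v)$, at $\gamma+$ we have
\[
(q_k)_+\big(\lambda_k(u,v)-\dot\gamma\big)\le(q_k)_+\Big(-\vartheta q_k+C\sum_{j\ne k}|q_j|+C\nu\Big)\le CV\Big(\sum_{j\ne k}|q_j|+\nu\Big).
\]
By \eqref{trace2} its integral is at most $CVZ$. The term $(q_k)_-(\dot\gamma-\lambda_k(u,v))$ at $\gamma-$ is bounded in the same way.

In both cases we conclude by using \eqref{Sigma}, replacing $q_k$ with $z_k$ at the cost of $CVZ$, and letting $\nu\to0$.
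\end{proof}

\section{Lower compactness estimates}\label{sec-lower}

By translation invariance we assume from now on that $I=[-L,L]$.

\subsection{Simple waves of small amplitude}

\noindent{\it Proof of the lower bound in Theorem~\ref{thm1}-(i).}
As in \cite{AGN2}, we solve backward in time from a simple wave. The gain comes from using only the least nonlinear family, with an amplitude that tends to zero with $\varepsilon$.

Choose $k$ attaining the minimum in the definition of $\kappa$. Let $R(\cdot)$ be the integral curve of $r_k$ with $R(0)=0$, parametrized by arc length. Put $b\doteq\min\{\delta/(2L),1/(2\kappa T)\}$, and take $0<h\le\min\{M,m/(2L)\}$ so small that
\[
bT\sup_{|w|\le h}|(\lambda_k\circ R)'(w)|\le\tfrac34 .
\]
Let $\phi$ vanish outside $I$, with $|\phi|\le h$ and $|\phi'|\le b$. For $0\le t\le T$ the map
\[
y\mapsto x(t,y)\doteq y+\lambda_k(0)T-(T-t)\lambda_k(R(\phi(y)))
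\]
is increasing and bi-Lipschitz. Hence $u(t,x(t,y))\doteq R(\phi(y))$ defines a Lipschitz solution of \eqref{cl}. Its initial value is supported in $I$, is bounded by $h$, and has total variation at most $2Lb\le\delta$; so it belongs to $\LL$. By (S2), the function $R(\phi(\cdot-\lambda_k(0)T))$ belongs to $S_T(\LL)$. Since $R$ is bi-Lipschitz near $0$, Lemma~\ref{lem-cover}(a),(c) gives $E^-(T)\ge cbL^2$. \qed

\subsection{Rarefaction waves protected by a shock}

\noindent{\it Proof of the lower bound in Theorem~\ref{thm1}-(ii).}
Let $R(\cdot)$ be the integral curve of $r_1$ through the origin, parametrized so that $\lambda_1(R(w))=\lambda_1(0)+w$. With small constants $c_0,c_1$, set
\[
\beta\doteq c_0\mu/L,\qquad h\doteq c_1\min\big\{\beta,\sqrt{\beta L/T}\big\}.
\]
Given $\phi$ vanishing outside $[0,h]$ with $|\phi'|\le L/(2h)$, put $Y(w)\doteq-L+Lw/h+\phi(w)$ for $0\le w\le h$, and $Y(w)\doteq0$ for $h\le w\le\beta$. Let $v^*$ be the rarefaction wave that equals $R(w)$ along the line
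\[
x=Y(w)+(\lambda_1(0)+w)t,\qquad 0\le w\le\beta,
\]
and equals $0$ to the left and $R(\beta)$ to the right of these lines. Let $\bar v=v^*(0,\cdot)$ on $]-\infty,L[$ and $\bar v=0$ elsewhere. Then $\bar v\in\LL$ if $c_0$ is small. Put $v(t)\doteq S_t\bar v$.

Approximate $\bar v$ by step functions with values on the curve $R$, whose parameter is nondecreasing for $x<L$. To the left of the $1$-line through $(0,L)$ there are initially only $1$-rarefaction fronts. They move away from each other; the perturbations of speed in (F1) can be taken small enough to preserve this. No other front can enter that region, because $1$-fronts do not cross a $1$-line and all the remaining fronts are faster. In the limit we obtain a $1$-characteristic $\xi$ with $\xi(0)=L$ such that $v=v^*$ for $x<\xi(t)$.

Apply Proposition~\ref{prop-stab}(b) with $u=0$ and $V=C\beta$. It gives $\int_{\xi(T)}^\infty(v_1(T))_+\le C\beta^2L$. Since $\int v_1(T)=\int\bar v_1\ge\beta L/2$, it follows that
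\[
\int_{-\infty}^{\xi(T)}v^*_1(T)\ge\beta L/4 .
\]
On the other hand $v_1^*\ge0$, and the integral of $v_1^*(T)$ to the left of $x_h\doteq(\lambda_1(0)+h)T$ is at most $2h(L+hT)<\beta L/4$, if $c_1$ is small. Hence $\xi(T)>x_h$, and $v(T)=v^*(T)$ on $]-\infty,x_h[$.

For two functions $\phi,\tilde\phi$, the area inequality \eqref{area} now yields $\|\phi-\tilde\phi\|_{L^1}\le C\|v(T)-\tilde v(T)\|_{L^1}$. By Lemma~\ref{lem-cover}(a),(c),
\[
E^-(T)\ge cLh\ge c\min\big\{\mu,\,L\sqrt{\mu/T}\big\},
\]
which is the lower bound in \eqref{gnl}. \qed

\section{Upper compactness estimates for genuinely nonlinear systems}\label{sec-upper}

Assume $\kappa>0$. The scaling $u(t,x)\mapsto u(Lt,Lx)$ preserves total variations and divides $L^1$ distances by $L$, so we may take $I=[-1,1]$. We enlarge $\LL$ by dropping the constraints that involve $m$ and $M$. In this section a \emph{solution} is a trajectory with initial datum in $\LL$. Set
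\[
\ell(t)\doteq\sqrt{1+\delta t},\qquad \rho(t)\doteq\frac{\delta}{\ell(t)},\qquad\text{so that}\quad \rho(t)\le\delta,\quad\rho(t)^2\le\frac\delta t .
\]
Every solution vanishes for $|x|>1+\hat\lambda t$. It satisfies $\|u(t)\|_{L^1}\le C\delta$ by \eqref{lip}, and $\TV(u(t))\le C\,\TV(u(s))$ for $s\le t$ by (F3).

We need the sharp decay of positive waves proved by Bressan and Yang \cite[Theorem 1 and Lemma 2]{BY}, which refines \cite{BC}. If $\mathfrak m^k_t$ is the measure of $k$-waves of $u(t)$ and $Q$ is the Glimm interaction potential, their comparison with Burgers' equation gives
\[
(\mathfrak m^{k}_t)_+(B)\le\frac{|B|}{t-s}+CQ(u(s))
\]
for all Borel sets $B$ and all $s<t$. Now $Q(u(s))\le C\,\TV(u(s))^2$, and $\mathfrak m_t^k-Du_k(t)$ has total mass at most $C\,\TV(u(t))^2$. Hence
\begin{equation}\label{ol}
Du_k(t)(B)\le\frac{|B|}{t-s}+C\,\TV(u(s))^2,\qquad 0\le s<t .
\end{equation}
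The constant $1$ in front of $|B|/(t-s)$ will be essential.

\subsection{Separation and decay of waves}

Fix $\theta>0$ such that $3\theta\le\lambda_{k+1}(0)-\lambda_k(0)$ for all $k$, and let $\mathcal C_k(t)\doteq\{x\,|\,|x-\lambda_k(0)t|<\theta t\}$.

\begin{lemma}\label{lem-sep}
There is a constant $K\ge1$ with the following property. Let $u$ be a solution, let $s\ge1$ and $V=\TV(u(s))$, and consider an approximation issued from $u(s)$ at time $s$.
\begin{enumerate}
\item[(a)] A $k$-wave born no later than $t'\ge s$ satisfies $|x-\lambda_k(0)t|\le C(t'+\delta t)$ for $t\ge t'$, and it lies in $\mathcal C_k(t)$ for $t\ge Kt'$.
\item[(b)] The sum of $\mathcal I$ over the interactions after time $Ks$ is $O(V^3)$. So is the total weight of the waves born after that time.
\end{enumerate}
\end{lemma}

\begin{proof}
At time $t'$ all fronts lie in $|x|\le Ct'$, and $k$-fronts have speed $\lambda_k(0)+O(\delta)$. This gives (a).

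By (F2) and (F3), interactions within one family contribute $O(V^3)$ to the sum in (b). For an interaction between different families, $\mathcal I$ is the sum of the products of the weights of the pairs of waves that meet there. Two waves of different families meet at most once. By (a), they cannot meet after time $Ks$ if both were present at time $s$. Hence one of the two belongs to a collection of total weight $O(V^2)$, and these interactions also contribute $O(V^3)$.
\end{proof}

The decay of the total variation like $t^{-1/2}$ goes back to Glimm and Lax \cite{GL} and to Liu \cite{Liu1}. We include a proof, since we need constants that are uniform in the data and in $\delta$, together with a localization of differences.

\begin{proposition}\label{prop-decay}
There is a constant $t_0$ such that any two solutions $u,v$, with $z=v-u$, satisfy
\begin{align}
\TV(u(t))&\le C\rho(t)&&\text{for } t\ge0,\label{dec1}\\
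|Du_k(t)|\big(\Omega_k(t,\theta t/2)\big)&\le C\rho(t)^2&&\text{for } t\ge t_0,\label{dec2}\\
\|z_k(t)\|_{L^1(\Omega_k(t,\,C(s+\ell(t))))}&\le C\rho(s)\|z(s)\|_{L^1}&&\text{for } 1\le s\le t.\label{dec3}
\end{align}
\end{proposition}

\begin{proof}
Let $A$ be a large constant, to be fixed at the end, and let $\delta\le A^{-3}$. Assume that all solutions satisfy
\begin{equation}\label{boot}
\TV(u(t))\le A\rho(t)\qquad\text{for } t\le\bar t .
\end{equation}
This holds for $\bar t=1/\delta$. In steps 1--3 all times are at most $\bar t$, and the constants $C$ do not depend on $A$.

\smallskip\noindent{\bf 1.}
We first show that $\|u(t)\|_{L^\infty}\le C\rho(t)$. This is clear for $t\le1/\delta$. For larger $t$, \eqref{ol} with $s=t/2$ gives
\[
u_k(t,y)-u_k(t,x)\le 2(y-x)/t+\eta\qquad\text{for } x<y,
\]
where $\eta=CA^2\rho(t)^2\le C\rho(t)$. If $|u_k(t,y)|=a>\eta$ at some point, it follows that $t(a-\eta)^2/4\le\|u_k(t)\|_{L^1}\le C\delta$. Hence $a\le C\rho(t)$.

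\smallskip\noindent{\bf 2.}
Given $s<t$, let $s_0=s$ and define $s_n$ by $\ell(s_n)=2^n\ell(s)$. On each interval $[s_n,\min\{s_{n+1},t\}]$, apply Proposition~\ref{prop-stab}(a) to approximations issued at time $s_n$. We may take $V=A\rho(s_n)$ and, by \eqref{sup} and step 1, $h=C\rho(s_n)$. Since $\rho(s_n)(s_{n+1}-s_n)=3\ell(s_n)$, we obtain
\begin{equation}\label{iter}
\|z_k(t)\|_{L^1(\Omega_k(t,R+C\ell(t)))}\le\|z_k(s)\|_{L^1(\Omega_k(s,R))}+CA\sum_{s_n<t}\rho(s_n)\|z(s_n)\|_{L^1}.
\end{equation}
The same estimate holds when $v$ is a translate of $u$. Use it with $R+1$ in place of $R$, divide by the size of the translation, and let this size tend to zero. Since $\ell\ge1$, the result is
\begin{equation}\label{iter2}
|Du_k(t)|\big(\Omega_k(t,R+C\ell(t))\big)\le|Du_k(s)|\big(\Omega_k(s,R)\big)+CA^2\rho(s)^2 .
\end{equation}
For $R=1+2\hat\lambda s$, the first terms on the right of \eqref{iter} and \eqref{iter2} vanish. Take $s$ to be a small fixed multiple of $t$, and note that $\ell(t)\le1+\delta t$. We find a constant $t_0$, independent of $A$, such that
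\begin{equation}\label{cone}
|Du_k(t)|\big(\Omega_k(t,\theta t/2)\big)\le CA^2\rho(t)^2\qquad\text{for } t\ge t_0 .
\end{equation}

\smallskip\noindent{\bf 3.}
Fix $t\ge1/\delta$, and put $R\doteq\ell(t)$ and $t_1\doteq A^2R$. For $A$ large we have $\max\{t_0,K^2R\}\le t_1\le t$ and $\delta t_1\le R$.

Apply Lemma~\ref{lem-sep} to approximations issued at time $R$. At time $t_1$, each $j$-wave born no later than $KR$ lies in $\mathcal C_j(t_1)$, within a distance $C_1R$ from $\lambda_j(0)t_1$. The open set $U\doteq\mathcal C_k(t_1)\cap\Omega_k(t_1,C_1R)$ therefore contains only younger waves and non-physical fronts. By lower semicontinuity,
\[
|Du(t_1)|(U)\le CA^3\rho(R)^3\le C\rho(R)^2\le C\delta/R=C\rho(t).
\]
We also have $A^2\rho(t_1)^2\le\delta/R=\rho(t)$. Together with \eqref{cone} at time $t_1$, this gives $|Du_k(t_1)|(\Omega_k(t_1,C_1R))\le C\rho(t)$. Then \eqref{iter2}, applied between $t_1$ and $t$, gives
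\[
|Du_k(t)|\big(\Omega_k(t,CR)\big)\le C\rho(t).
\]
The complement of this set has length $O(R)$. By \eqref{ol} with $s=t/2$, the positive variation of $u_k(t)$ on it is at most $CR/t+CA^2\rho(t)^2\le C\rho(t)$. The total variation of a compactly supported function is twice its positive variation. We conclude that $\TV(u(t))\le C\rho(t)$ for $t\le\bar t$.

\smallskip\noindent{\bf 4.}
Since $\rho(\bar t)\le\sqrt2\rho(2\bar t)$, it follows that $\TV(u(t))\le C_2\rho(t)$ for $t\le2\bar t$, with $C_2$ independent of $A$. Fix $A\ge C_2$, and then $\delta_*\le A^{-3}$. By induction \eqref{boot} holds for all times, which proves \eqref{dec1}. Finally, \eqref{dec2} follows from \eqref{cone}, and \eqref{dec3} follows from \eqref{iter} and \eqref{lip}.
\end{proof}

\subsection{A recursive inequality}

\begin{proposition}\label{prop-rec}
If
\begin{equation}\label{range}
\max\big\{1,\sqrt{\delta\ell(T)}\big\}\le s\le\sqrt{\delta T/2},
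\end{equation}
then
\begin{equation}\label{rec}
E^+(T)\le C\big(\rho(s)E^+(s)+s\,\rho(T)\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho\doteq\rho(T)$ and $s'\doteq s^2/\delta$. From \eqref{range} we have
\begin{equation}\label{elem}
\frac s\delta\le s'\le\frac T2,\qquad s\le\ell(s')\le2s,\qquad s\le T\rho,\qquad
\Big(\frac\delta s\Big)^3\le\rho^{3/2}\le\frac{\delta}{T\sqrt\rho}\le\frac sT .
\end{equation}

\smallskip\noindent{\bf 1.}
By \eqref{dec3}, there is a constant $C_3$ such that the intervals $I_k\doteq\{|x-\lambda_k(0)s'|\le C_3s\}$ satisfy
\begin{equation}\label{outI}
\|z_k(s')\|_{L^1(\R\setminus I_k)}\le C\rho(s)\|z(s)\|_{L^1}
\end{equation}
for the difference $z=v-u$ of any two solutions.

For each solution $u$, fix a sequence of approximations issued at time $s'/K^2\ge1$. By \eqref{dec1}, their total variation is $O(\rho(s'))=O(\delta/s)$. Passing to a subsequence, we may assume that for every $k$ the two $k$-lines $\gamma_1\le\gamma_2$ that start at time $s'$ from the endpoints of $I_k$ converge uniformly. Let $J_k(u)=[a_k(u),b_k(u)]$ be the interval between their limits at time $T$. Since $\delta$ is small, these lines stay in $\mathcal C_k(t)$.

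Let $\widehat J_k$ be the convex hull of $J_k(u)\cup J_k(v)$. Apply Proposition~\ref{prop-stab}(b) on $[s',T]$ to the two characteristics of $v$, and then, exchanging $u$ and $v$, to those of $u$. This controls both the positive and the negative part of $z_k(T)$ on both sides of $\widehat J_k$. With \eqref{outI} and \eqref{lip} we obtain
\begin{equation}\label{outJ}
\|z_k(T)\|_{L^1(\R\setminus\widehat J_k)}\le C\rho(s)\|z(s)\|_{L^1}.
\end{equation}

\smallskip\noindent{\bf 2.}
We claim that, on the interior of $J_k(u)$,
\begin{equation}\label{osc}
\operatorname{osc}\Big(\frac{x}{T-s'}-\lambda_k(u(T,x))\Big)\le C\,\frac sT .
\end{equation}
Consider one of the chosen approximations, and put $\eta\doteq s/T+\nu$. By Lemma~\ref{lem-sep} and \eqref{elem}, for $t\ge s'$ the fronts in $\mathcal C_k(t)$ that are not of family $k$ have total strength $O(\eta)$. Likewise the sum of $\mathcal I$ after time $s'$ is $O(\eta)$. Across a $k$-front, $\lambda_k(u^\nu)$ and $W_k$ have the same jump. Hence there is a piecewise constant function $\omega(t)$ such that
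\begin{equation}\label{speed}
\lambda_k(u^\nu(t,x))=\omega(t)+W_k(t,x)+O(\eta),\qquad x\in\mathcal C_k(t).
\end{equation}
Define
\[
Y(t,x)\doteq x-\int_{s'}^t\omega-(t-s')W_k(t,x).
\]
As long as $\gamma_1(t)<\gamma_2(t)$, the $k$-fronts divide $]\gamma_1(t),\gamma_2(t)[$ into cells on which $W_k$ is constant. On each cell the supremum of $Y$ is reached at the right endpoint, which is a $k$-front or $\gamma_2$. By \eqref{line} and \eqref{speed}, this supremum grows at a rate at most $C\eta$ between interactions. In the same way, the infimum decreases at a rate at most $C\eta$.

At an interaction, $Y$ changes by $O(T\mathcal I)$ on the existing cells. New cells arise only inside new fans, where $Y$ is within $O(T\mathcal I)$ of its limit from an adjacent old cell. At time $s'$ the oscillation of $Y$ is $|I_k|$. Therefore at time $T$ it is at most $|I_k|+CT\eta$. Using \eqref{speed} once more and letting $\nu\to0$, we obtain \eqref{osc}.

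\smallskip\noindent{\bf 3.}
On the interior of $J_k=J_k(u)$, consider the function
\[
g_k(x)\doteq\frac{x}{T-s'}-u_k(T,x).
\]
We have $\lambda_k(u)=\lambda_k(0)+u_k+\sum_{j\ne k}c_{kj}u_j+O(|u|^2)$, with constants $c_{kj}$. By \eqref{dec1} and \eqref{dec2}, the oscillation of $\lambda_k(u(T))-u_k(T)$ on $\mathcal C_k(T)$ is $O(\rho^2)$. Thus \eqref{osc} and \eqref{elem} give $\operatorname{osc}g_k\le Cs/T$, and consequently
\begin{equation}\label{length}
|J_k|\le T\big(\operatorname{osc}g_k+\operatorname{osc}u_k(T)\big)\le CT\rho .
\end{equation}
Next we apply \eqref{ol} between the times $s''\doteq T\sqrt\rho\le T/2$ and $T$. It shows that the negative variation of $g_k$ is at most
\[
|J_k|\Big(\frac1{T-s''}-\frac1T\Big)+C\rho(s'')^2\le C\rho^{3/2}+C\frac{\delta}{T\sqrt\rho}\le C\,\frac sT .
\]
The total variation is bounded by the oscillation plus twice the negative variation. Hence
\begin{equation}\label{tvg}
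\TV(g_k)\le Cs/T .
\end{equation}

\smallskip\noindent{\bf 4.}
Put $d_k(u)\doteq g_k(a_k+)$, or $d_k(u)\doteq0$ if $J_k$ is a point. Let $G_k^u(y)\doteq g_k(a_k+y)-d_k$ for $0<y<b_k-a_k$, and $G_k^u(y)\doteq0$ elsewhere. By \eqref{length}, \eqref{tvg} and Lemma~\ref{lem-cover}(b), the set of all functions $G_k^u$ satisfies $\E^+\le Cs\rho$. The vectors $\Xi(u)\doteq(a_k,b_k,d_k)_{1\le k\le N}$ range in a bounded set.

On $J_k(u)\cap J_k(v)$, the function $z_k(T)$ is the difference of the two functions $g_k$. The rest of $\widehat J_k$ has measure at most $|a_k(u)-a_k(v)|+|b_k(u)-b_k(v)|$. Recalling \eqref{outJ}, we arrive at
\[
\|v(T)-u(T)\|_{L^1}\le C\rho(s)\|v(s)-u(s)\|_{L^1}+C\sum_k\|G_k^v-G_k^u\|_{L^1}+C'|\Xi(v)-\Xi(u)|,
\]
where $C'$ may depend on $T$. Lemma~\ref{lem-cover}(a),(d) now gives \eqref{rec}.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm1}}

We already know that $E^+(T)\le C\delta$. This proves both upper bounds of part (ii) as long as $\ell(T)$ stays below any fixed constant.

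For $8/\delta\le T\le\delta^{-3}$ we have $\delta\ell(T)\le\sqrt2$, so $s=2$ satisfies \eqref{range}. Then \eqref{rec} gives
\[
E^+(T)\le C(\delta^2+\rho(T))\le C\rho(T),
\]
which is the bound with exponent $1/2$.

For the general bound, put $a\doteq2\alpha=\sqrt2-1$, so that $(1-a^2)/2=a$. Fix $\bar T$, and let
\[
B\doteq\sup_{t\le\bar T}\ \delta^{-1}\ell(t)^{a}E^+(t)<\infty .
\]
Let $T\le\bar T$. If $\ell(T)$ exceeds a suitable absolute constant, then $s\doteq\ell(T)^{1-a}$ satisfies \eqref{range}, and $s\le T$. Since $\ell(s)\ge\sqrt{\delta s}$, we have
\[
s\rho(T)=\delta\,\ell(T)^{-a},\qquad
\rho(s)E^+(s)\le B\delta^2(\delta s)^{-(1+a)/2}=B\,\delta^{(1-a)/2}\cdot\delta\,\ell(T)^{-a}.
\]
Hence \eqref{rec} yields $B\le C+C\delta^{(1-a)/2}B$. If $\delta_*$ is small, it follows that $B\le C$, independently of $\bar T$. This is the upper bound in \eqref{gnl}. \qed

\section{A system with the slowest rate of decay}\label{sec-example}

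It suffices to prove Theorem~\ref{thm2} for $N=3$. For larger $N$ one appends decoupled Burgers equations with distinct speeds. The notation of this section is independent of that of Sections~\ref{sec-lower} and~\ref{sec-upper}.

\subsection{The system and its shocks}

For unknowns $w=(w_{-1},w_0,w_1)$ and $j\in\{-1,0,1\}$, write
\[
B_j\doteq\partial_tw_j+\partial_x\big(jw_j+\tfrac12w_j^2\big),\qquad
D_j\doteq\partial_t(6w_j^2)+\partial_x\big(6jw_j^2+4w_j^3\big).
\]
We consider the system
\begin{equation}\label{sys}
B_0=0,\qquad B_1=2D_{-1}-D_0,\qquad B_{-1}=-2D_1+D_0 .
\end{equation}
Its conserved quantities are $w_0$ and $w_{\pm1}\mp(12w_{\mp1}^2-6w_0^2)$. They form a vector $u$ which is an analytic coordinate near the origin, so \eqref{sys} has the form \eqref{cl} with analytic flux.

For Lipschitz functions $D_j=12w_jB_j$. Hence small Lipschitz solutions are exactly those of the three decoupled equations $B_j=0$. The eigenvalues are therefore $j+w_j$, with eigenvectors $\partial u/\partial w_j$, and $\kappa>0$. The system is invariant under the reflection $x\mapsto-x$, $w_j\mapsto-w_{-j}$.

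Consider a discontinuity with speed $\Lambda$. Let $[w_j]$ be the right value minus the left value, and let $\bar w_j$ be their mean. The Rankine--Hugoniot conditions are obtained from \eqref{sys} by the substitutions
\[
B_j\ \to\ R_j\doteq(j+\bar w_j-\Lambda)[w_j],\qquad D_j\ \to\ 12\bar w_jR_j+[w_j]^3 .
\]
We use two kinds of small shocks. Both satisfy the Lax inequalities, and so they are Liu admissible.

\smallskip\noindent{\it Outer shocks.}
For a left state $(\chi,0,\sigma)$ with $\sigma>0$ and right state $0$, the conditions are
\[
R_1=12\chi R_{-1}-2\chi^3,\qquad R_{-1}=2\sigma^3-12\sigma R_1,
\]
where $R_1=(\Lambda-1-\sigma/2)\sigma$ and $R_{-1}=(1+\Lambda-\chi/2)\chi$. Apply the implicit function theorem to the unknowns $\chi/\sigma^3$ and $(\Lambda-1-\sigma/2)/\sigma^5$, whose values at $\sigma=0$ are $1$ and $24$. We obtain analytic solutions
\begin{equation}\label{outer}
\chi=\Theta(\sigma)=\sigma^3(1+O(\sigma)),\qquad \Lambda=\Lambda(\sigma)=1+\tfrac12\sigma+O(\sigma^5).
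\end{equation}
The reflection gives the corresponding shocks of the family $-1$. We denote by $H(\sigma)=\frac12\sigma^2(1+O(\sigma^4))$ the analytic solution of
\begin{equation}\label{H}
(1+\sigma-\Lambda(\sigma))H'(\sigma)=H(\sigma).
\end{equation}

\noindent{\it Middle shock.}
We always take $w_0=x/t$ for $0<x<\Gamma_0(t)\doteq\sqrt{2t}$, and $w_0=0$ elsewhere. The shock $\Gamma_0$ has strength $\sigma_0(t)=\sqrt{2/t}$. Let its left and right states be $(-\psi_-,\sigma_0,-\chi_+)$ and $(\chi_-,0,\psi_+)$. Thus $\chi_\pm$ describe the incoming waves, and $\psi_\pm$ the outgoing waves, of the families $\pm1$. Here $R_0=0$, and $D_0$ is replaced by $-\sigma_0^3$. By the implicit function theorem, the two remaining conditions take the form
\begin{equation}\label{middle}
\psi_\pm=-\chi_\pm+\sigma_0^3\,h_\pm(\sigma_0,\chi_+,\chi_-),
\end{equation}
with $h_\pm$ analytic and $h_\pm(0)=1$. In particular, for fixed small $\sigma_0$ the map $(\chi_+,\chi_-)\mapsto(\psi_+,\psi_-)$ is bi-Lipschitz near the origin, uniformly in $\sigma_0$.

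\subsection{A family of solutions with three shocks}

Put $p\doteq1+1/\sqrt2$. We shall use the identities
\begin{equation}\label{p}
4-2p=\frac1p,\qquad\quad 2p\Big(\frac32-p\Big)=1-p,\qquad\quad \frac{p-1}{2p}=\alpha .
\end{equation}
Fix $A$ with $22A^{1/p}\le A$, and then a large $\tau_0$. Let $\mathcal P$ be the set of locally Lipschitz functions $\psi$ on $[\tau_0,\infty[$ such that
\begin{equation}\label{Pclass}
1\le\tau^p\psi(\tau)\le A,\qquad \frac32\le P(\tau)\doteq-\frac{\tau\psi'(\tau)}{\psi(\tau)}\le2\quad\text{a.e.}
\end{equation}
We write $F=\cO(G)$ when $|F|+\tau|F'|\le CG$ a.e., with $C$ depending only on $A$.

We first describe the fate of the waves that leave $\Gamma_0$ with amplitude $\psi\in\mathcal P$. For the family $+1$ put $g(\tau)\doteq\sqrt{2\tau}$. For the family $-1$ we work in reflected coordinates and put $g(\tau)\doteq-\sqrt{2\tau}$. The characteristic that leaves $\Gamma_0$ at time $\tau$ is
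\[
x=y(\tau)+(1+\psi(\tau))\,t,\qquad y(\tau)\doteq g(\tau)-(1+\psi(\tau))\tau .
\]
We let it end, at time $t(\tau)$, on the curve $x=X(t)$ defined by
\begin{equation}\label{absorb}
\zeta(\tau)\doteq-\int_\tau^\infty H'(\psi)\,y'\,d\tau',\qquad
t(\tau)\doteq\frac{\frac12-\zeta(\tau)}{H(\psi(\tau))},\qquad
X(t(\tau))\doteq y(\tau)+(1+\psi(\tau))\,t(\tau).
\end{equation}
Since $y'=-1+O(\tau^{-1/2})$, the bounds \eqref{Pclass} give
\begin{equation}\label{zeta}
\zeta'=-\psi\,(1+O(\tau^{-1/2})),\qquad
1-O(\tau^{-1/2})\le\frac{\zeta}{\tau\psi}\le2+O(\tau^{-1/2}).
\end{equation}
In particular $\zeta=\cO(\tau^{1-p})$, and
\begin{equation}\label{time}
t=(1-2\zeta)\psi^{-2}\big(1+\cO(\psi^4)\big),\qquad X(t)=t+\psi^{-1}\big(1+\cO(\tau^{1-p})\big).
\end{equation}
Thus $t(\cdot)$ is increasing if $\tau_0$ is large. Differentiating $tH(\psi)=\frac12-\zeta$ and using \eqref{H}, we find $y'+t\psi'=-(1+\psi-\Lambda(\psi))t'$. This means that
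\begin{equation}\label{RH}
\dot X(t(\tau))=\Lambda(\psi(\tau)),
\end{equation}
so $X$ has the speed of an outer shock of strength $\psi$.

The reflected characteristic starts at $(t,X(t))$, carries the value $\Theta(\psi)$, and has speed $-1+\Theta(\psi)$. It returns to $\Gamma_0$ at the time $\tau^*=\tau^*(\tau)$ determined by
\begin{equation}\label{return}
g(\tau^*)+(1-\Theta(\psi))\tau^*=X(t)+(1-\Theta(\psi))t,\qquad\text{so that}\qquad \tau^*=2t\,(1+\cO(\psi)).
\end{equation}
To a pair $(\psi_+,\psi_-)\in\mathcal P^2$ we have in this way associated decreasing incoming amplitudes
\begin{equation}\label{chi}
\chi_\mp(\tau^*(\tau))\doteq\Theta(\psi_\pm(\tau)).
\end{equation}

Let $t_*$ be so large that $\tau^*(\tau_0)<t_*/4$ for every $\psi\in\mathcal P$. Let $\mathcal F$ be the set of Lipschitz functions $\phi$ that vanish outside $[t_*/2,t_*]$ and satisfy $|\phi'|\le1/(10t_*)$.

\begin{proposition}\label{prop-family}
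For every $\phi\in\mathcal F$ there is a pair $(\psi_+,\psi_-)\in\mathcal P^2$ which, with $\chi_\pm$ given by \eqref{chi}, satisfies \eqref{middle} for all $\tau\ge t_*$, and such that
\begin{equation}\label{signal}
\psi_\pm(\tau)=\psi_\pm(t_*)\,(\tau/t_*)^{-p}e^{\phi(\tau)}\qquad\text{for }\tau_0\le\tau\le t_* .
\end{equation}
For $t_*$ large, this pair determines a semigroup trajectory $u(t)$, $t\ge t_*$, of \eqref{sys}. It vanishes for $|x|\ge2t$ and has total variation $O(t^{-1/2})$.
\end{proposition}

\begin{proof}
{\bf 1.}
Given a pair in $\mathcal P^2$, define $\hat\psi_\pm$ on $[t_*,\infty[$ by the right-hand side of \eqref{middle}. Extend these functions to $[\tau_0,t_*]$ by the rule \eqref{signal}. We claim that $\hat\psi_\pm\in\mathcal P$.

Write $\psi=\psi_\pm(\tau)$ and $\hat\psi=\hat\psi_\mp(\tau^*(\tau))$. By \eqref{time} and \eqref{return},
\[
\sigma_0(\tau^*)^3=(2/\tau^*)^{3/2}=\psi^3(1-2\zeta)^{-3/2}(1+\cO(\psi)).
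\]
Both incoming amplitudes at time $\tau^*$ are $\cO(\psi^3)$, so $h_\mp=1+\cO(\psi)$. The leading terms in \eqref{middle} therefore cancel. Using \eqref{zeta}, we are left with
\begin{equation}\label{cancel}
\begin{gathered}
\hat\psi=\psi^3\big((1-2\zeta)^{-3/2}-1+\cO(\psi)\big)=3\zeta\psi^3\big(1+\cO(\tau^{-1/2})\big),\\
\tau^*=2\psi^{-2}\big(1+\cO(\tau^{-1/2})\big).
\end{gathered}
\end{equation}
Take logarithmic derivatives. Up to errors $O(\tau^{-1/2})$, we obtain
\[
-\frac{d\log\hat\psi}{d\log\tau^*}=\frac32+\frac{\tau\psi}{2P\zeta}\in\Big[\frac{13}8,\frac{11}6\Big].
\]
Moreover, by \eqref{p}, up to a factor $1+O(\tau^{-1/2})$,
\[
(\tau^*)^p\hat\psi=3\cdot2^p\,\frac{\zeta}{\tau\psi}\,(\tau^p\psi)^{1/p}.
\]
For $\tau_0$ large this lies between $9$ and $20A^{1/p}$. Hence \eqref{Pclass} holds on $[t_*,\infty[$. It holds on $[\tau_0,t_*]$ as well, because $|\phi|\le1/40$ and $|\tau\phi'|\le1/10$.

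\smallskip\noindent{\bf 2.}
The set $\{\log\psi\,|\,\psi\in\mathcal P\}$ is convex, and compact for locally uniform convergence. If $\psi^n\to\psi$ in $\mathcal P$, the derivatives converge locally in the weak-$*$ sense. By the uniform decay in \eqref{Pclass}, it follows that $\zeta^n\to\zeta$ locally uniformly. The same is then true of $t$, $X$, $\tau^*$ and $\chi_\pm$. So the map of step 1 is continuous, and the Schauder--Tychonoff theorem provides a fixed point.

\smallskip\noindent{\bf 3.}
Let $\Gamma_{\pm1}(t)\doteq\pm X_\pm(t)$, where $X_\pm$ is the curve associated with $\psi_\pm$. For $t\ge t_*$, define $w_{\pm1}$ between $\Gamma_0$ and $\Gamma_1$ as follows. Set $w_1=\psi_+(\tau)$ on the characteristic that goes from $\Gamma_0$ at time $\tau$ to $\Gamma_1$ at time $t(\tau)$. Set $w_{-1}=\Theta(\psi_+(\tau))$ on the reflected characteristic.

Each of these two families of segments covers the region without crossings. For the first family, $\partial x/\partial\tau=y'+t\psi_+'<0$. For the second, the derivative of the position with respect to the time of reflection is close to $2$. Between $\Gamma_{-1}$ and $\Gamma_0$ use the reflected construction with $\psi_-$, and outside the outer shocks set $w=0$.

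Away from the three curves, $w$ is locally Lipschitz and solves $B_j=0$. The Rankine--Hugoniot conditions hold on $\Gamma_{\pm1}$ by \eqref{outer} and \eqref{RH}, and on $\Gamma_0$ by \eqref{middle}. Each component of $w(t,\cdot)$ has a bounded number of monotone pieces and is $O(t^{-1/2})$. The conclusion follows from (S2).
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm2}}

By Theorem~\ref{thm1}, only a lower bound on $E^-(T)$ is needed. Fix an integer $n\ge1$. From now on $C$, $c$ and the constants in $\asymp$ may depend on $n$ but not on $t_*$, which is large; $C'$ may depend on $t_*$ too. For each $\phi\in\mathcal F$ choose a solution as in Proposition~\ref{prop-family}. We show that $\phi$ can be recovered from this solution after $n$ reflections.

\smallskip\noindent{\bf 1.}
Put $T_0\doteq t_*$ and $T_{k+1}\doteq T_k^{2p}$. We use the amplitude $\sigma=\psi(\tau)$ as a parameter, and write $\tau(\sigma)$, $t(\sigma)$, $\tau^*(\sigma)$ for the corresponding times.

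Starting from $J_0\doteq[t_*/2,t_*]$, define intervals $\Sigma_k$ and $J_{k+1}$ for $0\le k\le n$ as follows. The interval $\Sigma_k$ is the smallest one containing $\psi(J_k)$ for all $\psi\in\mathcal P$. The interval $J_{k+1}$ is the smallest one containing $\tau^*(\Sigma_k)$ for all $\psi\in\mathcal P$ and both signs. By induction, using \eqref{Pclass}, \eqref{time} and \eqref{return},
\begin{equation}\label{scales}
\sigma\asymp T_{k+1}^{-1/2},\qquad\tau(\sigma)\asymp T_k,\qquad t(\sigma)\asymp\tau^*(\sigma)\asymp T_{k+1}\qquad\text{for }\sigma\in\Sigma_k .
\end{equation}

Let $\Xi(\phi)$ consist of the two numbers $\psi_\pm(t_*)$ and of the restrictions of $X_\pm$ to $[t_*,\max J_{n+1}]$, with the uniform distance. By \eqref{RH}, these restrictions are bounded in $W^{2,\infty}$. So Lemma~\ref{lem-cover}(d) gives $\E^+(\Xi(\mathcal F))=0$. Given $\phi,\tilde\phi\in\mathcal F$, let $\Delta$ be the distance between $\Xi(\phi)$ and $\Xi(\tilde\phi)$, and set
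\[
d_k\doteq\sum_\pm\|\psi_\pm-\tilde\psi_\pm\|_{L^1(J_k)}.
\]
By \eqref{signal},
\begin{equation}\label{d0}
\|\phi-\tilde\phi\|_{L^1}\le CT_0^{\,p}\,d_0+C'\Delta .
\end{equation}

\smallskip\noindent{\bf 2.}
Fix a sign, an index $k<n$, and $\sigma\in\Sigma_k$. By \eqref{absorb} and \eqref{return}, the times $\tau,t,\tau^*$ that correspond to $\sigma$ satisfy
\[
g(\tau)-(1+\sigma)\tau=X(t)-(1+\sigma)t,\qquad
X(t)+(1-\Theta(\sigma))t=g(\tau^*)+(1-\Theta(\sigma))\tau^* .
\]
The same relations hold for the second solution. In the first one, the left-hand side has derivative close to $-1$ in $\tau$. The right-hand side has derivative $O(T_{k+1}^{-1/2})$ in $t$, by \eqref{RH} and \eqref{scales}. In the second relation the two derivatives are close to $2$ and $1$. Subtracting the relations for the two solutions, we get
\[
|\tau-\tilde\tau|\le CT_{k+1}^{-1/2}|t-\tilde t|+C\Delta\le CT_{k+1}^{-1/2}|\tau^*-\tilde\tau^*|+C\Delta .
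\]
We integrate over $\Sigma_k$ and change variable to $\chi=\Theta(\sigma)$, noting that $\Theta'(\sigma)\asymp T_{k+1}^{-1}$. Applying \eqref{area} before and after this change gives
\[
\int_{J_k}|\psi_\pm-\tilde\psi_\pm|\le\int_{\Sigma_k}|\tau-\tilde\tau|\,d\sigma
\le CT_{k+1}^{1/2}\int_{J_{k+1}}|\chi_\mp-\tilde\chi_\mp|+C'\Delta .
\]
Since $J_{k+1}\subset[t_*,\infty[$, the relation \eqref{middle} holds there, and it is bi-Lipschitz. Hence
\begin{equation}\label{dk}
d_k\le CT_{k+1}^{1/2}\,d_{k+1}+C'\Delta,\qquad 0\le k<n .
\end{equation}

\smallskip\noindent{\bf 3.}
Let $T'\doteq c_*T_{n+1}$, where $c_*>0$ is small and depends only on $n$. For $\sigma\in\Sigma_n$ we have $\tau(\sigma)<T'$. At time $T'$ the characteristic of amplitude $\sigma$ is at the point
\[
x(\sigma)=g(\tau(\sigma))+(1+\sigma)(T'-\tau(\sigma))\le T'+C\sqrt{c_*T'} .
\]
By \eqref{time}, all our solutions satisfy $X(T')\ge T'+\frac12\sqrt{T'}$. For $c_*$ small, the points $x(\sigma)$ and $\tilde x(\sigma)$ therefore lie between the middle shock and the outer shocks of both solutions. In that region the amplitudes are monotone in $x$. Since $|\tau(\sigma)-\tilde\tau(\sigma)|\le2|x(\sigma)-\tilde x(\sigma)|$, two more applications of \eqref{area} give
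\begin{equation}\label{dn}
d_n\le C\|u(T')-\tilde u(T')\|_{L^1}.
\end{equation}

By Lemma~\ref{lem-cover}(c), $\E^-(\mathcal F)\ge cT_0$. We combine this with \eqref{d0}, \eqref{dk}, \eqref{dn} and Lemma~\ref{lem-cover}(a). By \eqref{p} we have $T_k^{1-p}T_{k+1}^{-1/2}=T_{k+1}^{1-p}$, and so
\begin{equation}\label{lowT}
\E^-\big(\{u(T')\ |\ \phi\in\mathcal F\}\big)\ge c\,T_0^{1-p}\prod_{k=1}^nT_k^{-1/2}=c\,T_n^{1-p}=c\,T_{n+1}^{-\alpha}.
\end{equation}

\smallskip\noindent{\bf 4.}
It remains to rescale. The function $\bar u(x)\doteq u(t_*,2t_*x/L)$ is supported in $[-L,L]$ and has total variation $O(t_*^{-1/2})$. Thus it belongs to $\LL$ when $t_*$ is large, and
\[
S_T\bar u(x)=u\big(t_*(1+2T/L),\,2t_*x/L\big).
\]
Put $q\doteq(2p)^{n+1}$, so that $T_{n+1}=t_*^{\,q}$. For each large $T$, choose $t_*$ so that $t_*(1+2T/L)=c_*t_*^{\,q}=T'$. Then $t_*\asymp(T/L)^{1/(q-1)}$, and \eqref{lowT} gives
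\[
E^-(T)\ge c\,L\,t_*^{-1-\alpha q}\ge c\,L\,(T/L)^{-\frac{1+\alpha q}{q-1}} .
\]
Since $n$ is arbitrary and $(1+\alpha q)/(q-1)\to\alpha$ as $n\to\infty$, we conclude that
\[
\liminf_{T\to\infty}\frac{\log E^-(T)}{\log T}\ge-\alpha .
\]
Together with \eqref{gnl}, this proves Theorem~\ref{thm2}. \qed

\begin{thebibliography}{99}

\bibitem{ABC} F. Ancona, A. Basti and F. Camilli, Kolmogorov $\varepsilon$-entropy of numerical solutions for scalar conservation laws with convex flux, arXiv:2605.07427 (2026).

\bibitem{AGN1} F. Ancona, O. Glass and K. T. Nguyen, Lower compactness estimates for scalar balance laws, \emph{Comm. Pure Appl. Math.} 65 (2012), 1303--1329.

\bibitem{AGN2} F. Ancona, O. Glass and K. T. Nguyen, On compactness estimates for hyperbolic systems of conservation laws, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015), 1229--1257.

\bibitem{AGN3} F. Ancona, O. Glass and K. T. Nguyen, On Kolmogorov entropy compactness estimates for scalar conservation laws without uniform convexity, \emph{SIAM J. Math. Anal.} 51 (2019); arXiv:1806.07758.

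\bibitem{BKP} P. L. Bartlett, S. R. Kulkarni and S. E. Posner, Covering numbers for real-valued function classes, \emph{IEEE Trans. Inform. Theory} 43 (1997), 1721--1724.

\bibitem{BB} S. Bianchini and A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005), 223--342.

\bibitem{B} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem}, Oxford University Press, 2000.

\bibitem{BC} A. Bressan and R. M. Colombo, Decay of positive waves in nonlinear systems of conservation laws, \emph{Ann. Scuola Norm. Sup. Pisa} 26 (1998), 133--160.

\bibitem{BDL} A. Bressan and C. De Lellis, A remark on the uniqueness of solutions to hyperbolic conservation laws, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2305.17203.

\bibitem{BLY} A. Bressan, T.-P. Liu and T. Yang, $L^1$ stability estimates for $n\times n$ conservation laws, \emph{Arch. Ration. Mech. Anal.} 149 (1999), 1--22.

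\bibitem{BY} A. Bressan and T. Yang, A sharp decay estimate for positive nonlinear waves, \emph{SIAM J. Math. Anal.} 36 (2004), 659--677; arXiv:math/0307140.

\bibitem{CDN} R. Capuani, P. Dutta and K. T. Nguyen, Metric entropy for functions of bounded total generalized variation, \emph{SIAM J. Math. Anal.} 53 (2021); arXiv:1912.00219.

\bibitem{D} C. M. Dafermos, Generalized characteristics and the structure of solutions of hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 26 (1977), 1097--1119.

\bibitem{DLG} C. De Lellis and F. Golse, A quantitative compactness estimate for scalar conservation laws, \emph{Comm. Pure Appl. Math.} 58 (2005), 989--998.

\bibitem{GL} J. Glimm and P. D. Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, \emph{Mem. Amer. Math. Soc.} 101 (1970).

\bibitem{HL} J. Hu and P. G. LeFloch, $L^1$ continuous dependence property for systems of conservation laws, \emph{Arch. Ration. Mech. Anal.} 151 (2000), 45--93.

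\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces, \emph{Uspekhi Mat. Nauk} 14 (1959), 3--86.

\bibitem{Lax} P. D. Lax, Accuracy and resolution in the computation of solutions of linear and nonlinear equations, in \emph{Recent Advances in Numerical Analysis}, Academic Press, 1978, 107--117.

\bibitem{Liu1} T.-P. Liu, Decay to N-waves of solutions of general systems of nonlinear hyperbolic conservation laws, \emph{Comm. Pure Appl. Math.} 30 (1977), 585--610.

\bibitem{Liu2} T.-P. Liu, The deterministic version of the Glimm scheme, \emph{Comm. Math. Phys.} 57 (1977), 135--148.

\end{thebibliography}
\end{document}
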